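# A SHORT PROOF OF CONSISTENCY FOR NONPARAMETRIC TEXTURE RESAMPLING

Claude

*Autonomous unpublished manuscript*

Levina and Bickel formulated the texture synthesis algorithm of Efros and Leung as a bootstrap for Markov mesh models. Their main theorem says that it reproduces the joint distribution of the pixels in a window consistently. We give a short proof based on an elementary martingale bound, the ergodic theorem and Scheffé's lemma. The proof needs no mixing rate and no smoothness, positivity or compact support of the densities. It allows more bandwidths and applies to windows of every size. We also show that the Markov mesh property, which belongs to the original setting but is not listed among the hypotheses of the theorem, cannot be dropped. There is a field satisfying all the listed hypotheses whose resampled version is asymptotically white noise outside the seed.

**1. Introduction.** A texture can be enlarged without fitting a model to it. One grows a new image from a small seed, and copies each new pixel from a place in the original whose surroundings resemble those already drawn. This is the method of Efros and Leung [3]. Levina and Bickel [7] turned it into a kernel bootstrap for stationary random fields. Their main result, Theorem 1 of [7], states that the law of each $w\times w$ window of the output converges to the true law as the observed image grows.

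Their argument passes through uniform convergence of an estimated conditional distribution function, obtained from a moment inequality for mixing fields. We avoid both. If a little noise is added to the finished output, it acquires a density, and this density is bounded below by a product of ratios of ordinary kernel density estimates. A lower bound is enough, because both this density and its intended limit integrate to one. The whole proof then reduces to one lemma on density estimates, for which the past of each pixel supplies a martingale.

The statement needs some care. In [7] the algorithm is defined for observations from a Markov mesh model, but the Markov property is not repeated in the theorem, and the discussion there suggests that it was thought unnecessary. With that property we prove the theorem in full, under weaker assumptions. Without it the theorem is false, as we show by an example. The appendix of [7] in fact bounds a different quantity, a smoothed empirical distribution function. For that quantity no Markov property is needed, and we prove its consistency in a few lines.

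Section 2 describes the algorithm and earlier work. Section 3 gives the assumptions, the results and the counterexample, and Section 4 is a short discussion. The remaining proofs are in the Appendix.

**2. The resampling algorithm and previous work on its consistency.**

2.1. *The raster scheme.* Let $\{X_t\}$ be a real, strictly stationary field. We index it by $\mathbb Z^2$, since a stationary field on a quadrant has a stationary extension to the plane. It is observed on $[1,T_1]\times[1,T_2]$, and limits are taken as $T=\min(T_1,T_2)\to\infty$. Fix $w\ge2$ and put $p=w^2-1$. For $t\in[1,\infty)^2$ let

$$U_t=\{u\in[1,\infty)^2: t_i-w<u_i\le t_i,\ i=1,2\}\setminus\{t\},\qquad \mathbf Y_t=X_{U_t}.$$

For any site $t$, let $L_t=\{u\in\mathbb Z^2:u_1<t_1\text{ or }u_2<t_2\}$. The field is a *Markov mesh model* (MMM) [1] if

$$P(X_t\in\cdot\mid X_{L_t\cap[1,\infty)^2})=P(X_t\in\cdot\mid \mathbf Y_t)\qquad\text{for all }t\in[1,\infty)^2. \tag{1}$$

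This is the definition in [7], Section 3.1. It includes the sites near the edge, where $U_t$ is truncated.

Write $\mathbf Y_t(s)=X_{U_t-t+s}$. The pair $(X_s,\mathbf Y_t(s))$ is observed when $s$ belongs to

$$J_t=[\min(t_1,w),T_1]\times[\min(t_2,w),T_2].$$

For a function $H$ on $\mathbb R^m$ put $H_b(z)=b^{-m}H(z/b)$. A kernel is chosen for each neighborhood size, and we denote all these kernels by $W$. The output $X^*$ on a rectangle $R=[1,r_1]\times[1,r_2]$ containing $Q=[1,w]^2$ is produced as follows.

THE MMM RESAMPLING ALGORITHM.

1. Copy a uniformly chosen $w\times w$ square of the observed image to $X^*_Q$.
2. Visit the sites $t\in R\setminus Q$ in raster order. At each one, draw $N\in J_t$ with probabilities proportional to $W_b(\mathbf Y_t^*-\mathbf Y_t(s))$, $s\in J_t$, and set $X_t^*=X_N$.

Enlarging $R$ does not change the law of the pixels already in it. We write $P^*$ and $E^*$ for probability and expectation given the observed field.

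2.2. *Earlier work.* The scheme descends from the Markov bootstraps of Rajarshi [10] and Paparoditis and Politis [8] for time series. Truquet [12] extended it to general Markov random fields by Gibbs sampling, and studied consistency under Dobrushin's contraction condition. We know of no proof of the raster theorem other than the argument in [7].

Our ingredients are classical. Splitting a density estimate into a martingale and an average of conditional densities is a known device for time series; see Györfi [5] and Wu and Mielniczuk [14]. The exponential bound is a simple case of the martingale Bernstein inequality [4], and the passage to total variation is Scheffé's [11]. Like [7], we use a finite grid to control a supremum. What we add is the product bound (6) below, which carries the density estimates through the sequential algorithm.

**3. Consistency results.**

3.1. *Assumptions.* The assumptions of [7] are as follows. Here $(X,\mathbf Y)$ denotes a pixel with its full neighborhood.

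(A1) The field is strictly stationary and $\alpha$-mixing. That is, for all $u,v$, the mixing coefficient between sets of at most $u$ and $v$ sites at distance at least $k$ tends to zero as $k\to\infty$. The coefficients also satisfy a polynomial rate condition with a parameter $\tau>2$, which we shall not use.

(A2) $X$ has compact support $S$. The densities $f_{\mathbf Y}$ and $f_{X|\mathbf Y}$ are bounded, and the latter is positive on $S\times S^p$.

(A3) The function $\mathbf y\mapsto\int_{-\infty}^x f_{X,\mathbf Y}(z,\mathbf y)\,dz$ is Lipschitz on $\mathbb R^p$, uniformly in $x\le\infty$.

(A4) The kernels are bounded, Lipschitz, symmetric and positive, with finite first moment. The bandwidth $b$ is of order $T^{-\delta}$, where $0<\delta<(\tau-2)/\{2p(p+1+\tau)\}$.

The last condition is written $b=O(T^{-\delta})$ in [7]. The proof there also uses $b^{-1}=O(T^{\delta})$, so we read it as an exact order. We need only the following.

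(B1) The field is strictly stationary and ergodic.

(B2) The conditional law of $X_t$ given $X_{L_t}$ has a density bounded by a constant $M$.

(B3) The kernels are bounded, Lipschitz, positive probability densities, $b\to0$, and $T_1T_2\,b^{w^2}/\log(T_1T_2)\to\infty$.

For an MMM, (A1)–(A4) imply (B1)–(B3). Mixing implies ergodicity. By (1) and stationarity, if $t\in[w,\infty)^2$ and $j\ge0$, then $X_t$ has density $f_{X|\mathbf Y}(\cdot\mid\mathbf Y_t)$ given the pixels in $L_t\cap[-j,\infty)^2$. Letting $j\to\infty$ gives (B2). Finally, $\delta w^2<(p+1)/(2p)\le 2/3$ and $T^2\le T_1T_2$, so $T_1T_2b^{w^2}$ is at least a constant times $(T_1T_2)^{2/3}$.

Under (B2), integrating out pixels in reverse raster order shows that $X_V$ has a density $f_V\le M^{|V|}$ for every finite set $V$.

3.2. *Consistency for Markov mesh models.* The main result is the following. Its last assertion is Theorem 1 of [7].

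THEOREM 1. *Let the field be an MMM, and assume (A1)–(A4) or, more generally, (B1)–(B3). Then for every rectangle $R$ as above,*

$$\sup_z|P^*(X_R^*\le z)-P(X_R\le z)|\to0\qquad\text{a.s.}$$

*In particular, for every $t\in[w,\infty)^2$,*

$$\sup_{x,\mathbf y}|P^*(X_t^*\le x,\mathbf Y_t^*\le\mathbf y)-P(X\le x,\mathbf Y\le\mathbf y)|\to0\qquad\text{a.s.} \tag{2}$$

The proof identifies the limit of the algorithm without using (1). Define

$$g(z)=f_Q(z_Q)\prod_{t\in R\setminus Q}\frac{f_{\{t\}\cup U_t}(z_t,z_{U_t})}{f_{U_t}(z_{U_t})},\qquad z\in\mathbb R^R,$$

with $g=0$ wherever a denominator vanishes.

THEOREM 2. *Assume (B1)–(B3), and suppose that $\int g=1$. Then, almost surely, the distribution function of $X_R^*$ under $P^*$ converges uniformly to that of $g$.*

The Markov property is used only to recognize $g$ as $f_R$.

3.3. *Fields that are not Markov meshes.* It is known from Pickard's work [9] that a prescribed window law need not be preserved by a unilateral construction. The next example shows that this happens under (A1)–(A4), and not only near the edge.

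PROPOSITION 1. *For every $w\ge2$ there is a field satisfying (A1)–(A3) such that, for all kernels and bandwidths satisfying (A4), the convergence (2) fails at every $t\in[w,\infty)^2$ other than $(w,w)$.*

PROOF. Let $\sigma_t$ be independent fair signs, and put

$$e=(1,-1),\qquad\theta_t=(\sigma_t+\sigma_{t+e})/4,\qquad\psi(x)=\tfrac34(1-x^2)_+.$$

Given the signs, let the $X_t$ be independent with densities $\psi(x)(1+\theta_tx)$. This field is stationary, and sets of pixels at maximum-norm distance at least 2 are independent. Hence (A1) holds for every $\tau$. Each joint density

$$f_V(z)=\prod_{u\in V}\psi(z_u)\cdot E\prod_{u\in V}(1+\theta_uz_u)$$

is Lipschitz, vanishes outside $[-1,1]^V$ and is positive in its interior. This gives (A3). The conditional densities given the signs are at most $9/8$, which gives (B2).

Different antidiagonals are independent, and every $u\in U_t$ has $u_1+u_2<t_1+t_2$. So $X_t$ is independent of $\mathbf Y_t$ and has density $\psi$. This gives (A2), after the immaterial redefinition of $f_{X|\mathbf Y}$ at $x=\pm1$. It also gives

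$$g(z)=f_Q(z_Q)\prod_{t\in R\setminus Q}\psi(z_t).$$

By Theorem 2, the pixels outside the seed are asymptotically independent of each other and of the seed, with mean zero.

If $t\ne(w,w)$, the window at $t$ contains $u=(t_1-1,t_2)$ and $u+e$, and at least one of these lies outside $Q$. Since pixel values are bounded, $E^*X_u^*X_{u+e}^*\to0$ a.s. On the other hand, $\int x^2\psi(x)\,dx=1/5$, so

$$EX_uX_{u+e}=E\theta_u\theta_{u+e}/25=1/400.$$

This contradicts (2). Restricting the supremum in (2) to $\mathbf y\in S^p$, as in [7], changes nothing, because all pixel values lie in $S=[-1,1]$. $\square$

The example points to a specific step in [7]. For $t\in[w,\infty)^2$ let

$$\hat q(\mathbf y)=\frac1{|J_t|}\sum_{s\in J_t}W_b(\mathbf y-\mathbf Y_s),\qquad F^*(x\mid\mathbf y)=\frac{\sum_{s\in J_t}\mathbf 1\{X_s\le x\}W_b(\mathbf y-\mathbf Y_s)}{\sum_{s\in J_t}W_b(\mathbf y-\mathbf Y_s)}.$$

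The proof of Theorem 1 in [7] treats $\hat q$ as the density of $\mathbf Y_t^*$, although $\mathbf Y_t^*$ is assembled from several places in the observed image. The function it studies is therefore

$$\hat F(x,\mathbf y)=\int_{\mathbf u\le\mathbf y}F^*(x\mid\mathbf u)\hat q(\mathbf u)\,d\mathbf u.$$

If the theorem is read as a statement about $\hat F$, it holds without the Markov property and under much less than (A1)–(A4).

PROPOSITION 2. *Assume (B1). If $(X,\mathbf Y)$ has a density, $W$ is a positive probability density and $b\to0$, then $\hat F$ converges uniformly to the distribution function of $(X,\mathbf Y)$, almost surely.*

**4. Discussion.** Condition (B2) does the work that mixing rates do in [7]. Some such condition is natural, since ergodicity alone does not permit consistent density estimation [2]. For an MMM it costs nothing beyond the boundedness already assumed in (A2).

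The weaker assumptions admit familiar models. For example, the centered Gaussian field with covariance $a^{|h_1|+|h_2|}$, $0<|a|<1$, is an MMM satisfying (B1) and (B2), but it does not have compact support. For bandwidths of order $T^{-\delta}$, condition (B3) allows every $0<\delta<2/w^2$, whereas (A4) forces $\delta<1/\{2(w^2-1)\}$.

As in [7], the output rectangle is fixed and no rate of convergence is claimed. We have not addressed the two other theorems of [7], on conditional distribution functions and on the spiral ordering, and our proof uses neither.

## APPENDIX: PROOFS

For vectors, $|\cdot|$ is the maximum norm. We use three standard facts.

- *The ergodic theorem* (Dunford and Zygmund; see [6], Section 6.1). Under (B1), the average over $[1,T_1]\times[1,T_2]$ of the shifts of a bounded measurable function of the field tends a.s. to its mean as $T\to\infty$. Deleting a fixed number of rows and columns does not affect this.
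- *Scheffé's lemma* [11]. Probability densities satisfy $\|f-g\|_1=2\int(g-f)_+$. In particular, a.e. convergence of probability densities to a probability density implies $L^1$ convergence.
- *Pólya's theorem* ([13], Lemma 2.11). Weak convergence to a law on $\mathbb R^m$ with a density implies uniform convergence of distribution functions.

LEMMA A.1. *Let $D_1,\dots,D_k$ be martingale differences with $|D_i|\le A$ and conditional variances at most $v$. Then for $a>0$ and $0<\lambda\le1/A$,*

$$P\Big(\Big|\sum_iD_i\Big|>a\Big)\le2\exp(\lambda^2kv-\lambda a).$$

PROOF. Since $e^x\le1+x+x^2$ for $|x|\le1$, the conditional mean of $e^{\pm\lambda D_i}$ is at most $e^{\lambda^2v}$. Iterate and apply Markov's inequality. $\square$

The next lemma handles the seed, the numerators and the denominators of the algorithm together.

LEMMA A.2. *Assume (B1)–(B3). Fix a set $V\subset(-w,0]^2$ of $m$ sites, and a bounded Lipschitz probability density $H$ on $\mathbb R^m$. Let $J=[a_1,T_1]\times[a_2,T_2]$ with $a_1,a_2\in[1,w]$ fixed, and put*

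$$n=|J|,\qquad Z_s=X_{s+V},\qquad\hat f(z)=\frac1n\sum_{s\in J}H_b(z-Z_s).$$

*Then, almost surely, for every cube $K$,*

$$\int_K\ \sup_{|z'-z|\le b}|\hat f(z')-f_V(z)|\,dz\to0. \tag{3}$$

PROOF. Let $\mathcal G_s$ be generated by the pixels at sites $u$ with $u_1\le s_1-w$, or with $u_1\le s_1$ and $u_2\le s_2-w$. For $v\in s+V$, all these sites lie in $L_v$, as do the sites of $s+V$ that precede $v$ in raster order. Applying (B2) to the pixels of $s+V$ from last to first shows that $Z_s$ has a conditional density $\rho_s\le M^m$ given $\mathcal G_s$.

Take $\rho_0$ jointly measurable, let $\rho_s$ be its shift, and put $\bar\rho=n^{-1}\sum_{s\in J}\rho_s$. Since $E\rho_s(z)=f_V(z)$ for a.e. $z$, the ergodic theorem and Fubini's theorem show that, almost surely, $\bar\rho\to f_V$ a.e. By Scheffé's lemma,

$$\|\bar\rho-f_V\|_1\to0\qquad\text{a.s.} \tag{4}$$

Next we compare $\hat f$ with $H_b*\bar\rho$. For fixed $z$,

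$$\hat f(z)-H_b*\bar\rho(z)=\frac1{nb^m}\sum_{s\in J}D_s,\qquad D_s=H\Big(\frac{z-Z_s}b\Big)-E\Big[H\Big(\frac{z-Z_s}b\Big)\Bigm|\mathcal G_s\Big].$$

With $A=\sup H$, we have $|D_s|\le A$ and $E[D_s^2\mid\mathcal G_s]\le AM^mb^m$. Split $J$ into its $w^2$ residue classes modulo $w$. If $s$ precedes $s'$ in raster order within a class, then $\mathcal G_s\subset\mathcal G_{s'}$ and $Z_s$ is $\mathcal G_{s'}$-measurable. So the $D_s$ in each class are martingale differences. Given $\varepsilon>0$, apply Lemma A.1 to each class with $a=\varepsilon nb^m/w^2$ and a small fixed $\lambda$. This gives

$$P(|\hat f(z)-H_b*\bar\rho(z)|>\varepsilon)\le2w^2e^{-cnb^m},$$

where $c>0$ does not depend on $z$, $T_1$ or $T_2$.

By (B3), $nb^m/\log n\to\infty$. A grid of mesh $b^{m+2}$ in a fixed cube therefore has $O(n^{m+2})$ points. For large $T$, the probability of a deviation exceeding $\varepsilon$ somewhere on the grid is at most $(T_1T_2)^{-2}$, which is summable over $(T_1,T_2)$. Both functions have Lipschitz constant $O(b^{-m-1})$, so moving off the grid costs $O(b)$. By the Borel–Cantelli lemma,

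$$\hat f-H_b*\bar\rho\to0\quad\text{uniformly on cubes, a.s.} \tag{5}$$

It remains to prove (3) with $H_b*\bar\rho$ in place of $\hat f$. For $|v|\le1$ and $r>1$,

$$\begin{aligned}|H_b*\bar\rho(z+bv)-f_V(z)|&\le\int H(v-u)\,|\bar\rho(z+bu)-f_V(z)|\,du\\&\le A\int_{|u|\le r}|\bar\rho(z+bu)-f_V(z)|\,du+M^m\int_{|u|>r-1}H(u)\,du.\end{aligned}$$

The last bound does not involve $v$. The integral over $z$ of its first term tends to zero, by (4) and the continuity of translation in $L^1$. Its second term is arbitrarily small for large $r$. $\square$

PROOF OF THEOREM 2. Let $\Lambda(x)=(1-|x|)_+$, and let $\xi\in\mathbb R^R$ have independent coordinates with density $\Lambda$, independent of everything else. Under $P^*$, the vector $X_R^*+b\xi$ has density

$$\tilde f(z)=E^*\prod_{u\in R}\Lambda_b(z_u-X_u^*).$$

Let $\hat f_Q(z_Q)$ be the same expectation with the product restricted to $Q$. For $t\in R\setminus Q$ put

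$$\hat h_t(x,\mathbf y)=\frac1{|J_t|}\sum_{s\in J_t}\Lambda_b(x-X_s)W_b(\mathbf y-\mathbf Y_t(s)),\qquad\hat q_t(\mathbf y)=\frac1{|J_t|}\sum_{s\in J_t}W_b(\mathbf y-\mathbf Y_t(s)).$$

Given the pixels generated before $t$, the mean of $\Lambda_b(z_t-X_t^*)$ is $\hat h_t(z_t,\mathbf Y_t^*)/\hat q_t(\mathbf Y_t^*)$. The product of the earlier factors vanishes unless $|\mathbf Y_t^*-z_{U_t}|\le b$. Removing the factors from last to first, we obtain

$$\tilde f(z)\ \ge\ \hat g(z):=\hat f_Q(z_Q)\prod_{t\in R\setminus Q}\ \inf_{|\mathbf y-z_{U_t}|\le b}\frac{\hat h_t(z_t,\mathbf y)}{\hat q_t(\mathbf y)}. \tag{6}$$

The functions $\hat f_Q$, $\hat h_t$ and $\hat q_t$ are estimates of the form in Lemma A.2, with kernels $\Lambda^{\otimes w^2}$, $\Lambda\otimes W$ and $W$. Their targets are $f_Q$, $f_{\{t\}\cup U_t}$ and $f_{U_t}$. Fix an observed field for which (3) holds for all of them, and regard $z$ as random with density $g$.

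Every subvector of $z$ has an absolutely continuous law, so each supremum in (3) tends to zero in probability. The denominators of $g$ are positive with probability one. Hence $\hat g(z)/g(z)\to1$ in probability. By (6) and bounded convergence,

$$\|\tilde f-g\|_1=2\int(g-\tilde f)_+\le2\int_{\{g>0\}}(1-\hat g/g)_+\,g\to0.$$

Since $|b\xi|\le b\to0$, the law of $X_R^*$ converges weakly to $g$. Pólya's theorem finishes the proof. $\square$

PROOF OF THEOREM 1. Order $R$ as the algorithm does, with $Q$ first. For $t\in R\setminus Q$, the sites before $t$ include $U_t$. They all lie in $L_t\cap[1,\infty)^2$; for the sites of $Q$ this holds because $t_1>w$ or $t_2>w$. By (1) and the chain rule for densities, $g=f_R$ a.e., and Theorem 2 applies. Passing to the marginal on $\{t\}\cup U_t$ gives (2). $\square$

PROOF OF PROPOSITION 2. The factor $\hat q$ cancels the denominator of $F^*$. Thus $\hat F$ is the distribution function of $(X_N,\mathbf Y_N+b\eta)$, where $N$ is uniform on $J_t$ and $\eta$ is independent of $N$ with density $W$. Apply the ergodic theorem to the indicators of orthants with rational corners. It shows that, almost surely, the law of $(X_N,\mathbf Y_N)$ converges weakly to that of $(X,\mathbf Y)$. Since $b\eta\to0$ in probability, the same holds for $\hat F$, and Pólya's theorem gives uniformity. $\square$
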